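\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\op}{\mathrm{op}}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathbf F}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Sa}[Le]{Proposition}

\begin{document}
\title{Codistances of $k$-spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every codistance on a thick 5-spherical building extends to a twinning, with no local condition. For 4-spherical buildings it suffices that all panels have at least 4 chambers. Counterexamples show that these statements, and the known bound of 6 chambers for 3-spherical buildings, are best possible.
\end{abstract}

\section{Introduction}

A twin building, in the sense of Ronan and Tits, consists of two buildings of the same type $(W,S)$ and a $W$-valued function $\delta_*$ on pairs of chambers from different halves. Fixing a chamber $c$ in one half gives a function $\delta_*(c,\cdot)$ on the other half. The notion of a \emph{codistance} axiomatizes such functions. We say that a codistance on a building $\B$ \emph{extends to a twinning} if it equals $\delta_*(c,\cdot)$ for some twin building having $\B$ as one half.

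Devillers, M\"uhlherr and Van Maldeghem \cite{DMV} proved that every codistance on a thick 3-spherical building extends to a twinning, provided that the chambers opposite a given chamber form a connected set in each rank 2 residue (lco) and a simply 2-connected set in each rank 3 residue (lsco). These conditions hold for simply laced diagrams if all panels have at least 4 chambers \cite{Ti86}. By work of Horn, Nessler and Van Maldeghem \cite{HNV}, they hold for irreducible 3-spherical buildings of rank at least 3 if all panels have at least 6 chambers; see \cite[Section 2]{Bi}. They can fail over small fields, for instance as soon as there is a residue of type $A_3$ over $\F_2$. We determine the exact thickness that is needed. Recall that a building is \emph{$k$-spherical} if all its residues of rank at most $k$ are spherical.

\smallskip\noindent{\bf Main result:} \emph{Let $\B$ be a thick building of finite rank. Every codistance on $\B$ extends to a twinning in each of the following cases.
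\begin{itemize}
\item[\rm(1)] $\B$ is 3-spherical and all panels have at least 6 chambers.
\item[\rm(2)] $\B$ is 4-spherical and all panels have at least 4 chambers.
\item[\rm(3)] $\B$ is 5-spherical.
\end{itemize}
All three statements are sharp. There are a 3-spherical building whose panels have 5 chambers, and a simply laced 4-spherical building whose panels have 3 chambers, each carrying a codistance that does not extend to a twinning.}

\smallskip
Case (1) is the known result quoted above. Cases (2) and (3) and the two examples are, to our knowledge, new. The positive statements follow from a criterion whose case $k=3$ is the theorem of \cite{DMV}. Its conditions are defined in Section~\ref{prel}.

\smallskip\noindent{\bf Theorem A:} \emph{Let $k\ge3$ and let $\B$ be a thick $k$-spherical building of finite rank satisfying {\rm(lco$_k$)} and {\rm(lsco$_k$)}. Then every codistance on $\B$ extends to a twinning.}

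\smallskip
An irreducible affine building of rank $n$ is $(n-1)$-spherical, so we obtain the following.

\smallskip\noindent{\bf Corollary:} \emph{Every codistance on a thick irreducible affine building of rank at least 6 extends to a twinning.}

\subsection*{Earlier work}
From \cite{DMV} we take the plan of building the second half out of codistances, and the final appeal to M\"uhlherr's criterion \cite{Mu}. Our construction of adjacent codistances is different, since the set of chambers of codistance $1$ need not be gallery connected. Section~\ref{sc} adapts the filtration method of \cite{DM}. Section~\ref{opp} uses Schulz's theorem on hemisphere complexes \cite{Sch} and Tits' theorem on $A_3$ \cite{Ti86}; for recent work on rank 2 amalgams see \cite{Co}. The examples are obtained by changing commutator relations, an idea that also underlies Bischof's constructions of twin buildings over $\F_2$ \cite{Bi2}.

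\subsection*{Content}
Section~\ref{prel} fixes notation, and Sections~\ref{sc}--\ref{twin} prove Theorem A. Section~\ref{opp} verifies its hypotheses in Cases (2) and (3). The examples are in Section~\ref{ex}.

\section{Preliminaries}\label{prel}

Throughout, $\B=(\C,\delta)$ is a thick building of type $(W,S)$, with $S$ finite. For spherical $J\subseteq S$, the longest element of $W_J$ is $r_J$. We write $v\prec w$ if $l(w)=l(v)+l(v^{-1}w)$, and call $u\in S$ a \emph{descent} of $w$ if $l(wu)<l(w)$. For a chamber $d$ in a spherical residue $R$, let $R^d$ be the set of chambers of $R$ opposite $d$.

\subsection*{Codistances}
A \emph{codistance} is a map $f:\C\to W$ such that on each $t$-panel $f$ takes two values $w\prec wt$, the value $wt$ exactly once. Put $f^{\op}=f^{-1}(1)$. The following facts are in \cite[Section 3 and Lemma 7.2]{DMV}.

The set $f^{\op}$ determines $f$. If $R$ is a $J$-residue, then $f(R)$ is a coset of $W_J$. We call its shortest element the \emph{bottom} of $R$, and write $A_f(R)$ for the set of chambers of $R$ with this value. If $R$ is spherical, it has a unique chamber $d=\proj_Rf$ of longest value. Then $f(y)=f(d)\delta(d,y)$ on $R$, $A_f(R)=R^d$, and $\proj_Tf=\proj_Td$ for each residue $T\subseteq R$.

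Write $x\le c$, and say that $x$ is \emph{below} $c$, if $l\circ f$ increases at each step of some gallery from $x$ to $c$. If $f(x)\prec w$, then exactly one chamber above $x$ has value $w$. Each chamber of $R$ is above a chamber of $A_f(R)$, and below $\proj_Rf$ if $R$ is spherical. Let $f_c^{\op}$ be the set of chambers of $f^{\op}$ below $c$. These are the $x\in f^{\op}$ with $\delta(x,c)=f(c)$, and they are the chambers of $f^{\op}$ nearest to $c$. If $c\in R$ and $x\in f_c^{\op}$, then $\proj_Rx\in A_f(R)$ and $x\le\proj_Rx\le c$.

\subsection*{The local conditions}
For $Z\subseteq\C$, let $N_r(Z)$ be the simplicial complex whose simplices are the finite subsets of $Z$ contained in a residue of rank at most $r$. Simply connected spaces are understood to be connected. For a $k$-spherical building we consider two conditions.
\begin{itemize}
\item[](lco$_k$) $N_{k-2}(R^d)$ is connected for all residues $R$ of rank $k-1$ and all $d\in R$.
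\item[](lsco$_k$) $N_{k-1}(R^d)$ is simply connected for all residues $R$ of rank $k$ and all $d\in R$.
\end{itemize}
Conditions (lco) and (lsco) together imply (lco$_3$) and (lsco$_3$). If $R$ has rank $r$, then by Dowker's theorem $N_{r-1}(R^d)$ is homotopy equivalent to the \emph{opposite complex}, the subcomplex of the simplicial building $R$ generated by $R^d$.

A \emph{local system} on a simplicial complex assigns sets to the vertices and bijections to the oriented edges, compatibly on every simplex. It is \emph{trivial} if transport along every loop is the identity. A connected complex is simply connected if and only if all its local systems are trivial.

We also use \emph{Tits' lemma} \cite{Ti86}, \cite[II.12]{BH}. Let a group act on a complex with a contractible strict fundamental domain $D$. Then the complex is connected if and only if the stabilizers of the simplices of $D$ generate the group. It is simply connected if and only if the group is their direct limit.

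\section{Simple connectivity of $f^{\op}$}\label{sc}

Let $k\geq 3$, let $\B$ be $k$-spherical and satisfy (lco$_k$), and let $f$ be a codistance. Enumerate $W$ as $w_0=1,w_1,\dots$ by non-decreasing length, and put $Z_n=Z\cap f^{-1}\{w_0,\dots,w_n\}$ for $Z\subseteq\C$. For a residue $R$, the first non-empty $R_n$ is $A_f(R)$.

Given a descent $u$ of $w_n$, choose $\rho:\C_n\to\C_{n-1}$ that is the identity on $\C_{n-1}$ and moves each chamber within its $u$-panel. If $\emptyset\ne R_{n-1}\ne R_n$, we may take $u$ in the type of $R$. For a $J$-residue $T$, let $T^u$ be the $(J\cup\{u\})$-residue containing it.

\begin{Le}\label{push}
Let $R$ be a residue with $R_n\neq\emptyset$.
\begin{itemize}
\item[a)] $N_{k-2}(R_n)$ is connected. Only $(k-1)$-sphericity is needed here.
\item[b)] Every loop in $N_{k-1}(R_n)$ is freely homotopic to a loop in $N_{k-1}(A_f(R))$.
\end{itemize}
\end{Le}
\begin{proof}
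a) If $R$ has rank at most $k-1$, this follows from (lco$_k$), since each chamber of $R_n$ is joined to $A_f(R)$ by a descending gallery. In general, two chambers of $R_n$ are joined by a path in some $N_{k-2}(R_m)$. If $m>n$ and $R_m\neq R_{m-1}$, apply $\rho$. An edge lying in a residue $T\subseteq R$ of rank at most $k-2$ goes to two chambers of $(T^u)_{m-1}$. These are connected in $N_{k-2}((T^u)_{m-1})$ by the first case. So we can lower $m$ to $n$.

b) Suppose $\emptyset\ne R_{n-1}\neq R_n$. By a) we may assume that each edge $\{c,c'\}$ of the loop lies in a residue $T$ of rank at most $k-2$. Then $c,c',\rho c,\rho c'$ lie in $T^u$ and span a simplex. So $\rho$ moves the loop into $R_{n-1}$ by a homotopy, and we repeat.
\end{proof}

\begin{Le}\label{extend}
Let $\beta$ be a local system on $N_{k-1}(\C_{n-1})$. Suppose that it is trivial on $A_f(R)$ for every residue $R$ of rank $k$ whose bottom is shorter than $w_n$. Then $\beta$ extends to $N_{k-1}(\C_n)$.
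\end{Le}
\begin{proof}
Attach to $c\in\C_n$ the set attached to $\rho c$. Let $T$ be a residue of rank at most $k-1$ meeting $\C_n\setminus\C_{n-1}$. The bottom of $T^u$ is shorter than $w_n$. By Lemma~\ref{push}, $N_{k-1}((T^u)_{n-1})$ is connected and $\beta$ is trivial on it. For $c,c'\in T_n$, use the transport from $\rho c$ to $\rho c'$ in this complex. This agrees with $\beta$ if $c,c'\in \C_{n-1}$. Otherwise it is independent of $T$, as one sees by comparing with the smallest residue containing $c$ and $c'$. It is compatible on simplices.
\end{proof}

\begin{Sa}\label{simply}
If {\rm(lsco$_k$)} holds as well, then $N_{k-1}(f^{\op})$ is simply connected.
\end{Sa}
\begin{proof}
It is connected by Lemma~\ref{push}. By Lemma~\ref{extend}, every local system on it extends to $N_{k-1}(\C)$. The latter is simply connected because buildings are simply 2-connected.
\end{proof}

\section{Adjacent codistances}\label{adj}

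Two codistances $f,g$ are \emph{$s$-adjacent} if the same $s$-panels meet $f^{\op}$ and $g^{\op}$. In this section $\B$ satisfies the hypotheses of Theorem A, and $f$ and $s\in S$ are fixed.

Call a chamber $c$ \emph{near} if $l(sf(c))>l(f(c))$, and \emph{far} otherwise. Chambers below a near chamber are near. Call a residue $R$ \emph{cut} if $sf(R)=f(R)$. If $R$ is not cut, its chambers are all near or all far.

Let $R$ be a spherical cut $J$-residue with bottom $w$. Then $t=w^{-1}sw$ lies in $J$, and a chamber of value $wv$ is near if and only if $l(tv)>l(v)$. Let $Q_R$ be the set of chambers of $R$ of value $wtr_J$. For $y\in A_f(R)$, let $y^R$ be the chamber of $Q_R$ above $y$.

\begin{Le}\label{cut}
\begin{itemize}
\item[a)] If $Y$ is a $t$-panel meeting $A_f(R)$, then $y\mapsto y^R$ is a bijection $A_f(Y)\to Q_R$.
\item[b)] Let $T\subseteq R$ be a cut residue meeting $A_f(R)$, and let $y,z\in A_f(T)$. Then $y^T=z^T$ if and only if $y^R=z^R$.
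\item[c)] Every near chamber of $R$ is below some $q\in Q_R$. Every $x\in f_q^{\op}$ is below some $y\in A_f(R)$ with $y^R=q$.
\end{itemize}
\end{Le}
\begin{proof}
The set $Q_R\cup\{\proj_Rf\}$ is a panel opposite $Y$ in $R$. Projection onto it sends $y$ to $y^R$ and $\proj_Yf$ to $\proj_Rf$, which gives a). If $T$ has type $K$, then $tr_K\prec tr_J$, so $y\le y^T\le y^R$. Hence $y\mapsto y^R$ factors through a map $Q_T\to Q_R$, which is bijective by a). This gives b). For c), note that $l(tv)>l(v)$ implies $v\prec tr_J$, and take $y=\proj_Rx$.
\end{proof}

For $x\in f^{\op}$ let $P_x$ be its $s$-panel. If $x,x'\in f^{\op}$ lie in a residue of rank at most $k-1$, they lie in a spherical cut residue $R$. Define a bijection $A_f(P_x)\to A_f(P_{x'})$ by matching $y$ with $y'$ when $y^R=y'^R$. By Lemma~\ref{cut} b) this does not depend on $R$, and it defines a local system on $N_{k-1}(f^{\op})$. This system is trivial by Proposition~\ref{simply}. Hence there is a colouring $e:f^{\op}\to E$ that is bijective on each $A_f(P_x)$ and satisfies
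\begin{equation}\label{base}
y^R=z^R\ \Longrightarrow\ e(y)=e(z)
\end{equation}
for all cut residues $R$ of rank at most $k-1$ with bottom $1$.

Call a chamber $c$ \emph{good} if it is far or if $e$ is constant on $f_c^{\op}$. For a good near chamber, denote this constant by $e(c)$. Chambers below a good near chamber are good and have the same colour. A residue is good if all its chambers are.

\begin{Le}\label{panel}
If $Y$ is a good cut panel, then $e:A_f(Y)\to E$ is bijective.
\end{Le}
\begin{proof}
Let $Y$ have values $w\prec wt=sw$, and let $x\in f^{\op}$ be below a chamber of $A_f(Y)$. Then $P_x$ and $Y$ are parallel, with corresponding chambers at distance $w$ \cite[Lemma 5.9]{DMV}. The chamber $\proj_Yf$ has distance $l(w)+1$ from $f^{\op}$, so it corresponds to $\proj_{P_x}f$. Thus projection is a bijection $A_f(P_x)\to A_f(Y)$ sending each chamber to one above it.
\end{proof}

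\begin{Le}\label{good}
Every chamber is good.
\end{Le}
\begin{proof}
Call a residue \emph{admissible} if it is cut of rank at most $k$, or not cut of rank at most $k-1$. Call it \emph{small} if it is cut of rank at most $k-1$, or not cut of rank at most $k-2$. We prove that every admissible residue $R$ is good, by induction on the length of its bottom $w$.

First let $T$ be small with bottom $w$. If $w$ has a descent $u$, then $T^u$ is admissible with shorter bottom, so $T$ is good. If $w=1$, then $T^s$ is cut of rank at most $k-1$. It is good by (\ref{base}) and Lemma~\ref{cut} c). So all small residues of $R$ meeting $A_f(R)$ are good.

Suppose that $R$ is not cut. We may assume that its chambers are near. Two chambers of $A_f(R)$ in a residue $T\subseteq R$ of rank at most $k-2$ are below the good near chamber $\proj_Tf$, so they have the same colour. By Lemma~\ref{push} a), $e$ is constant on $A_f(R)$. Hence $R$ is good.

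Suppose that $R$ is cut, and put $t=w^{-1}sw$. Each $t$-panel $Y$ meeting $A_f(R)$ defines a map $e_Y:Q_R\to E$ by $e_Y(y^R)=e(y)$ for $y\in A_f(Y)$. Let $Y,Y'$ contain the ends of an edge of $N_{k-2}(A_f(R))$. Then they lie in a small cut residue $T\subseteq R$. If $y\in A_f(Y)$ and $z\in A_f(Y')$ satisfy $y^R=z^R$, then both are below the good near chamber $y^T=z^T$. So $e_Y=e_{Y'}$. By Lemma~\ref{push} a), $e(y)$ depends only on $y^R$ for $y\in A_f(R)$. By Lemma~\ref{cut} c), $R$ is good.
\end{proof}

\begin{Sa}\label{exist}
Let $P$ be an $s$-panel meeting $f^{\op}$, and let $p\in P$. There is a codistance $g$ that is $s$-adjacent to $f$ and satisfies $\proj_Pg=p$.
\end{Sa}
\begin{proof}
We may assume $p\in f^{\op}$. Put $g(c)=sf(c)$ if $c$ is far or $e(c)=e(p)$, and $g(c)=f(c)$ otherwise. Let $Y$ be a panel with $f$-values $w\prec wt$.

If $Y$ is cut, then by Lemma~\ref{panel} exactly one of its chambers has $g$-value $wt$, and the others have $g$-value $w$. If $Y$ is not cut, then its chambers are all far, or all near and of colour $e(\proj_Yf)$. So $g=f$ or $g=sf$ on $Y$, and $l(swt)>l(sw)$ because $sw\ne wt$.

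Thus $g$ is a codistance, and $g(p)=s$. Finally, $g(c)\in\{1,s\}$ if and only if $f(c)\in\{1,s\}$, so $g$ is $s$-adjacent to $f$.
\end{proof}

\section{Construction of the twinning}\label{twin}

\begin{Le}\label{unique}
Let $\B$ be $k$-spherical with {\rm(lco$_k$)}, and let $|J|\le2$. Let $g,h$ be codistances such that the same $J$-residues meet $g^{\op}$ and $h^{\op}$. If $g=h$ on one of these residues, then $g=h$.
\end{Le}
\begin{proof}
Let $x,x'\in g^{\op}$ lie in a $K$-residue with $|K|\le k-2$. Suppose that $g=h$ on the $J$-residue $R$ of $x$. Let $M$ be the $(J\cup K)$-residue of $x$, which is spherical.

A residue of $M$ is determined by the set of residues opposite it \cite[Lemma 7.1]{DMV}. So $\proj_Mg$ and $\proj_Mh$ lie in a common residue $R^*$ opposite $R$. They have the same image under the bijection $\proj_R:R^*\to R$, so they are equal. Hence $g=h$ on $M$, which contains the $J$-residue of $x'$.

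By Lemma~\ref{push} a) we get $g^{\op}\subseteq h^{\op}$. By symmetry these sets are equal, and so $g=h$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\C_+$ be the connected component of $f$ in the set of all codistances, with the relations of $s$-adjacency. Let $|J|\le3$, let $\tilde R$ be the $J$-residue of some $g\in\C_+$, and let $R$ be a $J$-residue of $\B$ meeting $g^{\op}$. Then $R$ meets $h^{\op}$ for all $h\in\tilde R$. The map
\[\alpha:\tilde R\to R,\qquad h\mapsto\proj_Rh\]
sends $s$-adjacent codistances to $r_Jsr_J$-adjacent chambers \cite[Lemmas 7.4 and 7.5]{DMV}.

Let $h\in\tilde R$ and $K\subseteq J$ with $|K|\le2$, and choose a $K$-residue $T\subseteq R$ meeting $h^{\op}$. Then $\proj_T$ maps the $r_JKr_J$-residue of $\alpha(h)$ bijectively onto $T$. On the $K$-residue of $h$, the map $\proj_T\circ\alpha$ is $h'\mapsto\proj_Th'$. It is injective by Lemma~\ref{unique}, and it is onto $T$ for $|K|=1$ by Proposition~\ref{exist}. So $\alpha$ is bijective on panels, and hence on rank 2 residues. As $R$ is simply 2-connected, $\alpha$ is an isomorphism up to the permutation $s\mapsto r_Jsr_J$ of types. For $c\in R$, we have $h(c)=1$ if and only if $c$ is opposite $\alpha(h)$.

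Thus $\C_+$ is a thick chamber system of type $(W,S)$ whose rank 3 residues are buildings. By \cite{Ti81} its universal 2-cover is a building. The maps $\alpha$ show that $\mathcal O=\{(h,c)\mid h(c)=1\}$ induces the opposition relation of a twinning on corresponding residues of rank at most 2 \cite[Lemma 8.3]{DMV}.

M\"uhlherr's criterion \cite{Mu}, in the form \cite[Corollary 8.2]{DMV}, applies to two connected thick chamber systems whose universal 2-covers are buildings. It says that a relation with this local property is the opposition relation of a twin building formed by the two systems. So $\C_+$ and $\B$ are twinned. The codistances $\delta_*(f,\cdot)$ and $f$ take the value $1$ on the same set, so they are equal.
\end{proof}

\section{Opposite complexes of rank 4 and 5}\label{opp}

A codistance on a product of buildings is a product of codistances. A codistance on a spherical building is determined by its projection, and extends to the standard twinning. For the positive part of the main result we may therefore assume that $\B$ is irreducible, 3-spherical and of rank at least 3. Its irreducible spherical residues of rank at least 2 are then Moufang, and none has type $H_3$ \cite{Ti74,TW}. Condition (lco) holds if all panels have at least 4 chambers \cite[Section 9]{DMV}. By Theorem A, it remains to prove the following.

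\begin{Sa}\label{local}
Let $\Delta$ be a spherical residue of $\B$ of rank $r\geq3$, and let $d\in\Delta$. Then $N_{r-1}(\Delta^d)$ is connected. It is simply connected if $r=5$, or if $r=4$ and all panels have at least 4 chambers.
\end{Sa}

If $\Delta$ is irreducible, let $U$ be the group generated by the root groups fixing $d$, and let $U_J$ be its standard subgroup of type $J$. Then $U$ is simply transitive on $\Delta^d$. By Tits' lemma, we have to show that $U$ is generated by the proper $U_J$, respectively that it is their direct limit.

\subsection*{Classical types}
We use the indices $1<\dots<n+1$ in type $A_n$, and $1<\dots<n<-n<\dots<-1$ in types $B_n$ and $D_n$. For $i<j$ with $i\ne-j$, let $X_{ij}=X_{-j,-i}$ be the root group of $e_i-e_j$, where $e_{-i}=-e_i$. In type $B_n$, let $X_i$ be the root group of $e_i$ for $i>0$. Put $Y_k=X_{1k}$. An increasing sequence of indices with distinct absolute values gives a unitriangular group $U(i_1,\dots,i_m)$. In type $B_n$, for $0<i<j$, we have
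\begin{equation}\label{quad}
X_i\subseteq\langle X_{ij},X_j,X_{i,-j}\rangle,\qquad\text{and under (lco),}\quad X_{i,-j}\subseteq\langle X_{ij},X_j\rangle .
\end{equation}
The first inclusion holds in every Moufang quadrangle \cite[(6.4)]{TW}.

We first prove connectivity. In rank 3 it is clear for reducible types and for $A_3$. For $B_3$ it follows from $Y_{-3}=[Y_2,X_{2,-3}]$, $Y_{-2}=[Y_3,X_{3,-2}]$ and $X_1\subseteq\langle Y_2,X_2,Y_{-2}\rangle$. Lemma~\ref{push} a) with $k=4$, applied to the codistance on $\Delta$ with projection $d$, gives it in higher rank.

The opposite complex of a product is a join, and the join of a connected complex with a non-empty one is simply connected. This settles the reducible cases of Proposition~\ref{local}. If $\Delta$ satisfies (lco) and (lsco), then $N_2(\Delta^d)$ is simply connected by Proposition~\ref{simply}. So is $N_{r-1}(\Delta^d)$, by Lemma~\ref{push} a). This settles type $D_4$, and type $F_4$ when all panels have at least 6 chambers.

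Write $U=U_p\rtimes U'$, where $p$ is the point of $d$ and $U'$ is generated by the root groups not involving the index $1$. In a polar space, $U_p$ is simply transitive on the points opposite $p$. Fix such a point $x$, and let $\Pi$ be its residual polar space. For a subspace $m$ of $\Pi$, let $A_m$ be its stabilizer in $U_p$. The subspaces containing a point opposite $p$ form an open hemisphere complex. In rank at least 3 it is simply connected by \cite[Theorem B]{Sch}. Apply Tits' lemma, and note that the $A_m$ are vector spaces, so that points and lines suffice. We obtain:
\begin{equation}\label{hemi}
U_p\text{ is the direct limit of the groups }A_m,\ m\text{ a point or line of }\Pi.
\end{equation}

The next lemma is a standard computation; compare \cite{BD}.

\begin{Le}\label{A3}
Over a division ring, $U(1,2,3,4)$ is presented by $U(1,2,3)$ and $U(2,3,4)$, amalgamated along $X_{23}$, and the relations $[X_{12},X_{34}]=[X_{13},X_{24}]=1$.
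\end{Le}
\begin{proof}
Conjugating $[x_{12}(r),x_{34}(s)]=1$ by $x_{23}(t)$ and using the given relations yields $[x_{12}(-r),x_{24}(ts)]=[x_{34}(s),x_{13}(rt)]$. This element therefore depends only on $rts$. The right side commutes with $X_{12}$ and $X_{24}$, and the left side with $X_{13}$ and $X_{34}$. The right side is then also fixed by $X_{23}$. So these elements are central and additive in $rts$, and they supply $X_{14}$ with all its relations.
\end{proof}

\begin{Le}
Let $\Delta$ be of type $A_n$ with $n\ge4$, of type $B_n$ or $D_n$ with $n\ge5$, or of type $B_4$ with {\rm(lco)}. Then $U$ is the direct limit $G$ of the proper $U_J$.
\end{Le}
\begin{proof}
The group $G$ contains $U'$ and $U(1,\dots,n)$. By induction on the index $k$, we lift $Y_k$ to $G$ so that the following hold in $G$:
\begin{itemize}
\item[(i)] the relations of $U(1,j,k)$, for $1<j<k$ and $j\ne-k$;
\item[(ii)] $[Y_k,X_{ij}]=1$, for $X_{ij}\subseteq U'$ and $k\ne\pm i,\pm j$;
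\item[(iii)] $[Y_k,X_i]=1$, for $X_i\subseteq U'$ and $i\neq k$.
\end{itemize}
For $2\le k\le n$, the lift and (i) are given. For $k=2$, (ii) and (iii) hold in the standard subgroup omitting the second node.

Let $3\le k\le n$. Since $Y_k=[Y_2,X_{2k}]$, (ii) and (iii) hold for the root groups not involving the index $2$. For $X_{2j}$ with $3\le j\le n$, (ii) holds in $U(1,\dots,n)$. For the other $j$, write $X_{2j}=[X_{2m},X_{mj}]$ with $m\in\{3,\dots,n\}\setminus\{k,|j|\}$. In type $B_4$ there is no such $m$, and we use the second part of (\ref{quad}). Finally, the first part of (\ref{quad}) gives $[Y_k,X_2]=1$.

Now let $k\notin\{2,\dots,n\}$. By induction and Lemma~\ref{A3}, each group $U(1,j,j',k)$ lifts to $G$. The resulting lift of $Y_k$ is determined by the commutators of $Y_j$ with $X_{jk}$, and also by those of $Y_{j'}$ with $X_{j'k}$. The graph formed by these pairs $\{j,j'\}$ on the indices allowed in (i) is connected, because $\{2,\dots,n\}\setminus\{|k|\}$ has at least two elements. So the lift is well defined and (i) holds.

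For (ii) and (iii), write $Y_k=[Y_m,X_{mk}]$, where $m\in\{2,\dots,n\}$ differs from the absolute values of the other indices involved. Such an $m$ exists except for (ii) in type $B_4$. There, (ii) holds in $U(1,i,j,k)$ if $i,j>0$, and the remaining case follows from (iii) and (\ref{quad}). This completes the induction.

In type $A_n$ these relations give a homomorphism $U\to G$ directly. In the other types, every point of $\Pi$ is $U'$-conjugate to a unique point $y_k$ of the standard apartment, and $A_{y_k}=Y_k$. By (i)--(iii), the stabilizer of $y_k$ in $U'$ centralizes the lift of $Y_k$. So all the groups $A_y$ lift equivariantly. Every line of $\Pi$ is conjugate to a line $y_jy_k$ with $j<k$, whose points other than $y_k$ are the $X_{jk}$-conjugates of $y_j$. By (i), the groups of all lines lift compatibly. Now (\ref{hemi}) gives a homomorphism $U\to G$. It is inverse to $G\to U$, because $U'$ and $Y_2$ generate $G$.
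\end{proof}

\subsection*{Type $F_4$}
By the classification \cite{Ti74}, the remaining buildings are those of $F_4(q)$ and ${}^2E_6(q)$ with $q\in\{3,4\}$. Their irreducible rank 3 residues are the polar spaces of $O_7(q)$, $O_8^-(q)$, $Sp_6(q)$ and $U_6(q)$.

\begin{Le}\label{faraway}
Let $(p,\pi)$ be an incident point-plane pair in one of these polar spaces. Let $Z$ be the set of chambers whose point is opposite $p$ and whose plane is opposite $\pi$. Then $N_2(Z)$ is simply connected.
\end{Le}
\begin{proof}
By Dowker's theorem we may work with the subcomplex of the building generated by $Z$. Put $K=\F_q$.

\emph{Orthogonal case.} Here $U_p$ is a quadratic space $M$ of Witt index 2, the $A_m$ are its totally singular subspaces, and $\pi$ determines a line $\ell$ of $\Pi$. By Tits' lemma, we must show that $M$ is the direct limit $G$ of the lines disjoint from $\ell$ and their points.

Call a hyperbolic 4-dimensional subspace of $M$ a \emph{grid}. Since $q\ge3$, the building $A_3(q)$ satisfies (lsco) \cite{Ti86}. Apply Tits' lemma to its opposite complex and the unipotent radical of the stabilizer of a line. This shows that, for each singular point $y$ of a grid $H$, the group $H$ is the direct limit of its lines not containing $y$ and their points.

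Any two lines $m,m'\ne\ell$ through a point $y\in\ell$ lie in a grid $H$, and $H\cap\ell=y$. So $H$ lifts to $G$, compatibly with its points other than $y$. Hence $m$ and $m'$ lift. Their lifts are determined by their points other than $y$, and agree on $y$. Thus all points, and all lines other than $\ell$, lift compatibly.

Finally take a grid $H\supset\ell$ and a point $y\in\ell$. As before, $H$ lifts compatibly with its points other than $y$. The lift is then also correct on the second line through $y$, hence on $y$. So $\ell$ lifts as well, and (\ref{hemi}) gives $G=M$.

\emph{Symplectic and unitary cases.} Let $L=K$ or $L=\F_{q^2}$. The additive group $\mathcal H$ of symmetric, respectively hermitian, $3\times3$ matrices over $L$ is simply transitive on the planes opposite $\pi$. The lines of such a plane correspond to the points $v$ of $PG(2,L)$, and have stabilizers $V_v=Kv\bar v^T$. Its points correspond to the lines $\lambda$ of $PG(2,L)$, and have stabilizers $V_\lambda=\sum_{v\in\lambda}V_v$. We must show that $\mathcal H$ is the direct limit $G$ of the $V_v$ with $v\ne v_0$ and the $V_\lambda$ with $v_0\notin\lambda$, for a fixed point $v_0$. Call these lines \emph{allowed}. If four distinct points lie on a $K$-subline, then each of their groups is contained in the sum of the other three.

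The groups $V_v$ and $V_{v'}$ commute in $G$ if the line $vv'$ is allowed. If it is not, choose an allowed line $\lambda$ through $v'$. Then $V_{v'}$ lies in the group generated by the $V_{v''}$ with $v'\ne v''\in\lambda$, and these commute with $V_v$. So $G$ is abelian.

Take $v_0=(1,1,1)$, and let $G_0\subseteq G$ be the sum of the groups of the three coordinate lines. It maps isomorphically onto $\mathcal H$. Let $v=(v_1,v_2,v_3)\ne v_0$ with $v_1v_2v_3\neq0$. In the $K$-subplane spanned by $v$ and the coordinate triangle, $q-2$ lines through $v$ miss the vertices. Each meets the sides in three distinct points. If one of them is allowed, then $V_v\subseteq G_0$.

This always happens for $q=4$. For $q=3$ it happens unless $v$ lies on the conic $v_1v_2+v_2v_3+v_3v_1=0$. In that case, take an allowed line through $v$, and on it a $K$-subline through $v$ containing no other point of the conic. This is possible for $L=\F_9$, and for $L=\F_3$ the case does not occur. Again $V_v\subseteq G_0$. So $G=G_0$.
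\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{local}]
Let $\Delta$ be one of the remaining buildings, and let $f$ be the codistance on $\Delta$ with projection $d$. Take a local system on $N_3(f^{\op})$ and let $\beta$ be its restriction to $N_2(f^{\op})$. By Lemma~\ref{push} a), it suffices to show that $\beta$ is trivial. For this we extend $\beta$ to $N_2(\Delta)$ by Lemma~\ref{extend} with $k=3$.

Suppose that $\beta$ is defined on $\Delta_{n-1}$. We show that it is trivial on $A_f(R)$ for each rank 3 residue $R$ whose bottom $w$ is shorter than $w_n$, by induction on $l(w)$. This is clear if $w=1$ or if $R$ is reducible. Otherwise label the diagram as a path $a,b,c,u$, so that $R$ has type $\{a,b,c\}$. Then $u$ is a descent of $w$. As it commutes with $b$, it is also a descent of $wb$.

Let $Z$ be the set of chambers of $R$ with value $w$ or $wb$. It has the form considered in Lemma~\ref{faraway}. For $z\in Z$, choose a $u$-adjacent chamber $\rho z$ of shorter value. Then $\rho z\in\Delta_{n-1}$.

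Let $T\subseteq R$ be a rank 2 residue meeting $Z$. Either $T^u$ is reducible, or $T$ has type $\{b,c\}$ and $T^u$ has bottom shorter than $w$. In both cases $\beta$ is trivial on the connected complex $N_2((T^u)_{n-1})$. Transport from $\rho z$ to $\rho z'$ in these complexes defines a local system on $N_2(Z)$. It is trivial by Lemma~\ref{faraway}. On $A_f(R)$ it is isomorphic to $\beta$, through the edges $\{z,\rho z\}$. So $\beta$ is trivial on $A_f(R)$.
\end{proof}

\section{Codistances that do not extend}\label{ex}

Consider a split Kac--Moody group of 3-spherical type over $\F_q$, where either $q=4$, or $q=2$ and the type is simply laced. Its root groups are $U_\alpha=\{x_\alpha(r)\}$, and no signs occur in the commutator relations. Fix a base of the real roots, with positive roots $\Phi^+$, and put $\Phi(w)=\{\alpha\in\Phi^+\mid w^{-1}\alpha<0\}$. The group $U_w=\prod_{\alpha\in\Phi(w)}U_\alpha$ is presented by its Steinberg relations. These are the addition laws of the root groups and the commutator relations.

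The negative building $\Delta_-$ has chamber set $\bigsqcup_wU_+/U_w$. For $w\prec wt$, a $t$-panel consists of a coset of $U_{wt}$ and the cosets of $U_w$ contained in it \cite[Chapter 8]{AB}.

We identify the real roots with the unit roots of the geometric representation of $W$, whose bilinear form is $B$. We use the following standard fact.
\begin{equation}\label{nopre}
\text{If $\alpha,\beta$ are positive for some base and $B(\alpha,\beta)\le-1$, no $w$ makes both negative.}
\end{equation}

\subsection*{Changing the relations}
Let $\alpha_s$ be a simple root. Let $\Theta$ be a set of pairs of roots in $\Phi^+\setminus\{\alpha_s\}$, where the two members may coincide. Multiply the Steinberg relations of the pairs in $\Theta$ by powers of a new central involution $\zeta$, called \emph{tails}. A subset $\Psi$ of some $\Phi(w)$ is \emph{closed} if the relations between its members involve only its members. The tails are \emph{consistent} on $\Psi$ if the modified relations for $\Psi$ define a group of order $2q^{|\Psi|}$.

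\begin{Sa}\label{deform}
Suppose that, whenever $\Phi(w)$ contains a pair of $\Theta$,
\begin{itemize}
\item[a)] $\alpha_s\in\Phi(w)$ and $U_{\alpha_s}$ is central in $U_w$;
\item[b)] the tails are consistent on $\Phi(w)\setminus\{\alpha_s\}$.
\end{itemize}
Suppose also that some pair of distinct roots with commuting root groups has a non-trivial tail. Then there is a building of type $(W,S)$, with $q+1$ chambers in each panel, that has a codistance which does not extend to a twinning.
\end{Sa}
\begin{proof}
Define $U'_w$ by the modified relations for $\Phi(w)$, with $\zeta$ replaced by $z=x_{\alpha_s}(1)$. If $\Phi(w)$ contains no pair of $\Theta$, then $U'_w=U_w$. Otherwise $U'_w$ is the central product of $U_{\alpha_s}$ and the group given by b). In both cases its elements have unique normal forms, so $U'_v\subseteq U'_w$ for $v\prec w$.

To a spherical coset $wW_J$ with shortest element $w$ attach the group $U'_{wr_J}$. This gives a simple complex of groups over the Davis complex of $W$. Suppose that $\Phi(wr_J)$ contains a pair of $\Theta$. Then $\alpha_s\in\Phi(w)$. Indeed, otherwise $\Phi(swr_J)=\Phi(wr_J)\setminus\{\alpha_s\}$ would contradict a). So the central subgroup $U_{\alpha_s}$ lies in $U'_v$ for all $v\in wW_J$. Modulo this subgroup, the groups $U'_v$ and their inclusions agree with the $U_v$.

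Hence all local developments are the same as for $\Delta_-$, whose Davis realization is CAT(0) \cite{Da}. A simple complex of groups over a simply connected complex, with non-positively curved local developments, is strictly developable \cite[II.12.28]{BH}. So the $U'_w$ embed in their direct limit $\Gamma$, and the development is simply connected.

Give $\Delta'=\bigsqcup_w\Gamma/U'_w$ panels as in $\Delta_-$. Its spherical residues are isomorphic to those of $\Delta_-$, and the development is the realization of the poset they form. Therefore $\Delta'$ is simply 2-connected, and it is a building by \cite{Ti81}. The map $f(gU'_w)=w$ is a $\Gamma$-invariant codistance.

Suppose that $f$ extends to a twinning. Let $\mathcal P$ be the set of codistances $s$-adjacent to $f$, and let $P$ be the $s$-panel of the chamber $U'_1$. The map $g\mapsto\proj_Pg$ from $\mathcal P$ to $P$ is surjective because of the twinning. It is injective by Lemma~\ref{unique}, since (lco$_3$) holds. So $\Gamma$ acts on $\mathcal P\setminus\{f\}$, and the abelian group $U_{\alpha_s}$ acts regularly there.

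By the last hypothesis, $z$ is a commutator in some $U'_w$ that centralizes $U_{\alpha_s}$. The centralizer of a regular abelian permutation group is abelian. So $z$ acts trivially, a contradiction.
\end{proof}

\subsection*{A 4-spherical example over $\F_2$}
Take the simply laced star with centre $b$ and six leaves $a_1,\dots,a_6$. It is 4-spherical. Let $\Phi_0^+$ be the positive system of this base. We use $\Phi^+=s_b\Phi_0^+$ and $\alpha_s=-b$. Put $(\cdot,\cdot)=2B$. The relations are $x_\alpha^2=1$, $[x_\alpha,x_\beta]=x_{\alpha+\beta}$ if $(\alpha,\beta)=-1$, and $[x_\alpha,x_\beta]=1$ if $(\alpha,\beta)\ge0$.

Put $\Omega=\{1,\dots,6\}$ and $a_A=\sum_{i\in A}a_i$. The positive roots with $b$-coefficient $0$, $1$ and $2$ are the $a_i$, the $b+a_A$, and the $2b+a_T+2a_C$ with $|T|=3$ and $T\cap C=\emptyset$. Call $b+a_A$ \emph{deep} if $|A|\ge5$, and $2b+a_T+2a_C$ \emph{deep} if $T\cup C=\Omega$.

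Let $E=\langle t_1,\dots,t_6\rangle$ be the group of subsets of $\Omega$ under symmetric difference, with $t_i=\{i\}$. Let $N$ be generated by involutions $b_e$ $(e\in E)$, subject to the following relations: $b_e$ and $b_{e'}$ commute unless $e'=\Omega\setminus e$, and the elements $[b_e,b_{\Omega\setminus e}]$ are central. Thus $N$ is a direct product of 32 dihedral groups of order 8, and $E$ acts on it by translation.

The centre of $N$ is the group algebra $\F_2[\bar E]$, where $\bar E=E/\langle\Omega\rangle$ has rank 5. Let $I$ be the augmentation ideal, and put $\sigma_C=\prod_{i\in C}(1+t_i)$. The sum over a coset of a subgroup of rank $j$ lies in $I^j$, and $I^5$ is spanned by the sum over $\bar E$. Choose $C_0\subset\Omega$ with $|C_0|=4$. Choose a hyperplane $M$ of $I^4$ that contains $I^5$ but not $\sigma_{C_0}$. Then $\hat H=(N/M)\rtimes E$ is a central extension of $H=(N/I^4)\rtimes E$ by a group $\langle\zeta\rangle$ of order 2.

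Put $y_A=\prod_{e\subseteq A}b_e$. The factors commute unless $A=\Omega$, and in that case we put the $e$ with $1\notin e$ first. Assign elements of $\hat H$ by
\[x_{a_i}\mapsto t_i,\qquad x_{b+a_A}\mapsto y_A,\qquad x_{2b+a_T+2a_C}\mapsto\sigma_C\ \text{ if the root is deep},\]
and send all other $x_\alpha$ with $\alpha\in\Phi_0^+$ to $1$. We check that all Steinberg relations hold in $H$, and that those between two non-deep roots hold in $\hat H$.

We have $(b+a_A,b+a_{A'})=2-|A\triangle A'|$, so a relation for this pair exists only if $|A\triangle A'|\le3$. If $A\cup A'\ne\Omega$, both sides of the relation are trivial. If $A\cup A'=\Omega$, then one of the two roots is deep, and $[y_A,y_{A'}]$ is a translate of $\sigma_{A\cap A'}$. This lies in $I^4$ if $|A\triangle A'|\le2$. It is congruent to $\sigma_{A\cap A'}$ modulo $I^4$ if $|A\triangle A'|=3$, as required.

The square of $y_A$ and the relations between $t_i$ and $y_A$ are correct in $N\rtimes E$ if $|A|\le4$. For $|A|\ge5$ they are correct up to reordering the factors of $y_\Omega$. The orders that occur are those putting the $e$ with $i\notin e$ first, or last. They differ by sums over cosets of subgroups of rank at least 4 in $\bar E$, and $y_\Omega^2\in I^5$.

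Roots with $b$-coefficient 2 pair evenly with $a_i$, and $[t_i,\sigma_C]\in I^4$ for $|C|=3$. All remaining relations hold trivially, because $N$ has class 2.

The discrepancies in $\hat H$ define tails, and each pair of the resulting set $\Theta$ contains a deep root. Pulling back $\hat H\to H$ shows that the tails are consistent on every closed subset of $\Phi^+_0\cap\Phi^+$. This gives b) of Proposition~\ref{deform}. The orthogonal pair $\{b+a_\Omega,b+a_{C_0}\}$ has a non-trivial tail.

To check a), let $\gamma\in\Phi(w)$ be deep. Then $(\gamma,b)\le-3$, so $\alpha_s\in\Phi(w)$ by (\ref{nopre}). Suppose that $x_\eta$ does not commute with $x_{\alpha_s}$ for some $\eta\in\Phi(w)$. Then $(\eta,b)=1$, so $\eta=kb+\sum k_ia_i$ with $k\ge1$ and $\sum k_i=2k-1$. For the two kinds of deep roots we get, respectively,
\[(\gamma,\eta)\le-3k+(2k-1)\le-2,\qquad(\gamma,\eta)\le-5k+2(2k-1)\le-3 .\]
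This contradicts (\ref{nopre}). So Proposition~\ref{deform} applies.

\subsection*{A 3-spherical example over $\F_4$}
Take seven simple roots $a,b,c,d,p,p',v$. Join $a$ to $b$ and $c$ to $d$ by single edges. Join $b$ to $c$ and $d$ to $a$ by double edges, with $\langle c,b^\vee\rangle=\langle a,d^\vee\rangle=-2$. Join each of $p,p'$ to each of $b,d,v$ by a single edge. There are no triangles and the double edges are disjoint, so the diagram is 3-spherical. Let $\sigma$ be the symmetry exchanging $a$ with $c$ and $b$ with $d$.

The next lemma uses a standard rank 2 induction; compare \cite{Bi3}.

\begin{Le}\label{commute}
If $B(\alpha,\beta)\ge0$, then $U_\alpha$ and $U_\beta$ commute.
\end{Le}
\begin{proof}
Using $W$ and the Chevalley involution, assume that $\beta=\alpha_t$ is simple and $\alpha$ is positive. We use induction on the depth of $\alpha$. If $\alpha=\beta$ or $B(\alpha,\beta)<1$, the roots lie in a finite subsystem of rank 2, where the claim holds in characteristic 2.

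Otherwise $t$ lowers the depth of $\alpha$, and some $r\ne t$ lowers the depth of $t\alpha$. Write $\alpha=x\alpha'$, where $x\in\langle r,t\rangle$ and $\alpha'$ has least depth in its orbit. Then $B(\alpha',\alpha_r)\le0$ and $B(\alpha',\alpha_t)\le0$. The roots $r\alpha'$ and $t\alpha'$ have smaller depth than $\alpha$. By induction, applied to $(r\alpha',\alpha_r)$ and $(t\alpha',\alpha_t)$, the group $U_{\alpha'}$ commutes with $U_{-\alpha_r}$ and $U_{-\alpha_t}$. The root $x^{-1}\beta$ is negative, since $B(\alpha',x^{-1}\beta)>0$. Over $\F_4$ its root group lies in $\langle U_{-\alpha_r},U_{-\alpha_t}\rangle$.
\end{proof}

So non-trivial commutators occur only for pairs $\{\eta,\eta'\}$ forming a base of type $A_2$ or $B_2$. We say that such a pair \emph{produces} the other positive roots of that subsystem.

Let $\Phi_0^+$ be the positive system of the given base. We use $\Phi^+=s_ps_{p'}s_v\Phi_0^+$, which is obtained by negating $p$, $p'$ and $\beta=v+p+p'$. Its simple roots are
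\[\alpha_s=-\beta,\quad\beta-p,\quad\beta-p',\quad b+p+p',\quad d+p+p',\quad a,\quad c .\]
Let $\Theta$ consist of the following pairs and their images under $\sigma$:
\[\begin{array}{ll}
\gamma_1=s_da=a+\sqrt2d,&\gamma_1'=s_ds_cb=b+\sqrt2c+\sqrt2d,\\
\gamma_2=s_ds_bc=\sqrt2b+c+d,&\gamma_2'=s_ds_ba=a+b+\sqrt2d,\\
\gamma_3=b,&\gamma_3'=s_ds_as_bc=\sqrt2a+\sqrt2b+c+3d .
\end{array}\]
The second pair is $\sigma$-invariant, so there are five pairs. For each of them, give the commutator of $x_\gamma(r)$ and $x_{\gamma'}(r')$ the tail $\zeta^{\Tr(rr'^2)}$, where $\Tr:\F_4\to\F_2$ is the trace. This expression is biadditive and symmetric. The second pair has commuting root groups.

Put $\kappa(\gamma)=-B(\gamma,p)=-B(\gamma,p')$. Then $\kappa(\gamma_1)=\sqrt2/2$, $\kappa(\gamma_3)=1/2$, and $\kappa>1$ for the other four roots listed.

\smallskip\noindent\emph{Condition a).} Let $\Phi(w)$ contain a pair of $\Theta$. By symmetry we may assume that it contains some $\gamma=\gamma_i'$. Put $\kappa=\kappa(\gamma)>1$. Since $B(\gamma,\beta)=-2\kappa$, we have $\alpha_s\in\Phi(w)$ by (\ref{nopre}).

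Direct calculation gives $B(\gamma,a)\le0$, $B(\gamma,c)\le0$, and $B(\gamma,b),B(\gamma,d)\le3/2$. So the products of $\gamma$ with the first three simple roots are $2\kappa,-\kappa,-\kappa$, and those with the other four are non-positive.

Suppose that $\eta\in\Phi(w)$ and that $U_\eta$ does not commute with $U_{\alpha_s}$. Then $B(\eta,\alpha_s)\le-1/2$. So the first three coefficients $k_0,k_1,k_2$ of $\eta$ satisfy $k_1+k_2\ge2k_0+1$. Hence $B(\gamma,\eta)\le-\kappa$, which contradicts (\ref{nopre}).

\smallskip\noindent\emph{Consistency in rank 3.} Let $\Sigma$ be the image under $s_d$ of the positive roots of the subsystem $\{a,b,c\}$, which has type $C_3$. The pairs of $\Theta$ in $\Sigma$ are the three listed. Denote the roots of $C_3$ by their usual integer coefficients. Then these pairs are $\{100,011\}$, $\{021,110\}$ and $\{010,221\}$.

Let $N$ be the group of class 2 generated by $\F_4^2$, $\F_4^3$ and a central subgroup $\F_4\times\F_2$, in which
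\[[(i_0,i_1),(j_0,j_1,j_2)]=\bigl(i_1j_0^2+i_0j_2^2,\ \Tr(i_0j_1^2+i_1j_2^2)\bigr).\]
Let $t\in\F_4$ act on the three subgroups by
\[\begin{gathered}(i_0,i_1)\mapsto(i_0,i_1+ti_0),\qquad(j_0,j_1,j_2)\mapsto(j_0,j_1+tj_0,j_2+t^2j_0),\\(y,\epsilon)\mapsto(y,\epsilon+\Tr(ty)).\end{gathered}\]
This respects the commutator because $t^4=t$.

Send $x_{100},x_{110}$ to the coordinate axes of $\F_4^2$, and $x_{001},x_{011},x_{021}$ to those of $\F_4^3$. Send $x_{010}(t)$ to $t$ and $x_{221}(r)$ to $(r^2,0)$, and send $x_{111},x_{121}$ to $1$. The Steinberg relations of $C_3$ hold in $N\rtimes\F_4$, with exactly the three prescribed tails and $\zeta=(0,1)$. So the tails are consistent on $\Sigma$, and by symmetry on $\sigma\Sigma$.

\smallskip\noindent\emph{Claim.} Suppose that $\Phi(w)$ contains a pair $\{\gamma,\gamma'\}\in\Theta$ and a pair $\{\eta,\eta'\}$ producing $\gamma$. Then these four roots all lie in $\Sigma$ or all lie in $\sigma\Sigma$.

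We may assume that $\{\gamma,\gamma'\}$ is a listed pair, in either order. Note that $|B(\gamma,\eta)|<1$, and that $\eta'=s_\eta\gamma$ if $B(\gamma,\eta)\ne0$.

Suppose that $\eta$ is one of $-p,-p',-\beta$. Then $B(\gamma,\eta)$ is $\kappa(\gamma)$ or $2\kappa(\gamma)$. So $\eta\ne-\beta$, and $\gamma$ is $\gamma_1$ or $\gamma_3$. Therefore
\[B(\eta',\gamma')=B(\gamma,\gamma')-2\kappa(\gamma)\kappa(\gamma')<-1,\]
which contradicts (\ref{nopre}). Hence $\eta,\eta'\in\Phi_0^+$.

The table writes $\gamma$ as the image of a simple root of $\Phi_0^+$ under an element $x\in W$. So $x^{-1}$ makes one of $\eta,\eta'$ negative, say $\eta$. The positive roots made negative by $x^{-1}$ are $d$ and roots of $\Sigma$. If $\eta\in\Sigma$, then $\eta'\in\Sigma$ and we are done. Let $\eta=d$. For the second pair, all four roots then lie in $\sigma\Sigma$. The case $\gamma=\gamma_3'$ is excluded by $B(\gamma_3',d)=3/2$. For the first pair we have $\eta'=s_d\gamma$ and $B(\eta',\gamma')=-3/2$, which contradicts (\ref{nopre}). This proves the claim.

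\smallskip\noindent\emph{Condition b).} Order the roots by height. The modified relations then form a power-commutator presentation, whose consistency is tested on words in three generators \cite[Section 9.8]{Si}. So it suffices to prove consistency on the smallest closed set $\Psi\subseteq\Phi(w)$ containing three given roots. Such a set spans a space of dimension at most 3.

Suppose that $\Psi$ contains a pair of $\Theta$, one of whose members is produced within $\Psi$. Each pair of $\Theta$ is a base for the roots in its span. So the four roots of the claim span a 3-dimensional space, and $\Psi$ is contained in $\Sigma$ or $\sigma\Sigma$. This case was treated above.

Otherwise, for each pair $\{\gamma,\gamma'\}\in\Theta$ in $\Psi$, the coordinates $\chi_\gamma$ and $\chi_{\gamma'}$ are homomorphisms $\prod_{\alpha\in\Psi}U_\alpha\to\F_4$. The sum over these pairs of the 2-cocycles $(g,h)\mapsto\Tr(\chi_\gamma(g)\chi_{\gamma'}(h)^2)$ defines a central extension with the prescribed tails.

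So Proposition~\ref{deform} applies, and the proof of the main result is complete. \qed

\section{Remarks on the conditions in the main result}

\noindent{\bf The local conditions.} Both examples satisfy (lco). Hence (lsco) cannot be omitted from the main result of \cite{DMV}. The first example also shows that the bound of 4 chambers in \cite[Corollary 1(1)]{DMV} is optimal.

\smallskip\noindent{\bf What is not claimed.} The bounds are sharp for the class of all $k$-spherical buildings, not for each individual diagram. In particular, we do not decide the question for affine buildings of rank 4 or 5 whose panels are smaller than the main result requires. Our examples show that a given codistance does not extend. We do not know whether the two underlying buildings admit some other twinning.

\end{document}
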